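\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{rslt}{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{result}}{\end{result}\end{mdframed}}

\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\SUM}{\mathsf{SUM}}
\newcommand{\CROSS}{\mathsf{CROSS}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Deterministic Hypergraph Connectivity using CUT Oracles,\\ and Components of Submodular Functions}
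\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Liao recently found the connected components of a weighted hypergraph on $n$ vertices with a zero-error randomized algorithm making $O(n)$ CUT queries in expectation. We strengthen their theorem in two directions.

First, we give a \emph{deterministic} polynomial-time algorithm which makes $O(n)$ queries in the worst case, and this is optimal. The best earlier deterministic bounds were $O(n\log n)$ for hypergraphs and weighted graphs, and $O(n\log n/\log\log n)$ for unweighted graphs. One ingredient is a deterministic polynomial-time algorithm that recovers a $d$-sparse non-negative real vector of length $N$ from $O(d\log N/\log d)$ subset sums.

Second, we show that the randomized bound needs nothing beyond submodularity. The components of \emph{any} submodular function can be found, with zero error, in $O(n)$ expected value queries. In particular, $O(n)$ expected rank queries suffice to decompose any matroid.
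\end{abstract}

\section{Introduction}\label{sec:intro}

In the $\CUT$-query model of Rubinstein, Schramm, and Weinberg~\cite{RSW18}, an algorithm knows the $n$ vertices of a graph and can ask for the weight $\CUT(S)$ of the edges leaving any set $S$. For a hypergraph $H=(V,\cE)$, the answer is the weight of the hyperedges meeting both $S$ and $V\setminus S$. Binary search finds the connected components with $O(n\log n)$ queries~\cite{Harvey08}. Randomization removes the logarithm. Zero-error algorithms with $O(n)$ expected queries were given for simple graphs by Apers et al.~\cite{AEGLMN22}, for weighted graphs by Liao and Chakrabarty~\cite{LC24}, and for weighted hypergraphs by Chakrabarty and Liao~\cite{CL26}.

\paragraph{Deterministic Connectivity.}
All three algorithms rely on random sampling. To our knowledge, the only deterministic improvement over binary search is the $O(n\log n/\log\log n)$ bound of~\cite{LC24} for unweighted graphs, while the lower bound is $\Omega(n)$~\cite{HMT88,Harvey08}. Our first result closes this gap, for hyperedges of any size and any weights.

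\begin{rslt}\label{rslt:det}
The connected components of a hypergraph with arbitrary positive real weights can be found deterministically, in polynomial time, with $O(n)$ $\CUT$ queries.
\end{rslt}

\noindent
A reduction from~\cite{CL26} takes us to weighted graphs. There, instead of sampling edges, we grow balls around many seeds at once. This carves a constant fraction of the vertices into pieces with no edges between them. A large piece collapses onto its few seeds. The small pieces do not interfere with each other, so one query can probe all of them together. Each step needs to recover a sparse vector from subset sums at constant cost per non-zero entry. We supply an efficient deterministic algorithm for this \emph{coin-weighing} problem.

\begin{rslt}\label{rslt:coin}
A vector in $\RR^N_{\ge0}$ with $d\ge2$ non-zero entries can be recovered deterministically, in polynomial time and without knowing $d$, from $O(d\log N/\log d)$ subset sums.
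\end{rslt}

\paragraph{Beyond Hypergraphs.}
Every submodular function $f$ with $f(\emptyset)=0$ has a unique finest partition of its ground set such that $f(T)=\sum_C f(T\cap C)$ for all $T$. The parts $C$ are the \emph{components} of $f$. For $\CUT$ they are the connected components, and for a rank function they are the components of the matroid. The reduction in~\cite{CL26} uses the form of the hypergraph cut function in an essential way. We show that the conclusion does not depend on it.

\begin{rslt}\label{rslt:sub}
The components of any real-valued submodular function on $n$ elements can be found with zero error, in expected polynomial time, with $O(n)$ value queries in expectation.
\end{rslt}

\noindent
Results~\ref{rslt:det} and~\ref{rslt:sub} are optimal even among bounded-error algorithms (Appendix~\ref{app:lb}). Two questions remain open. We do not know whether Result~\ref{rslt:sub} can be made deterministic. Also, the algorithm of Result~\ref{rslt:det} returns a partition; for graphs it does not give a deterministic $O(n)$-query algorithm for listing the edges of a spanning forest.

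\subsection{Related Works}

Deterministic algorithms for minimum cut have recently reached $\widetilde O(n^{3/2})$ queries, in simple graphs~\cite{KM26} and in weighted graphs~\cite{Lee26}. Zhang~\cite{Zhang26} proved that zero-error algorithms need $\Omega(n)$ queries even to decide whether a graph is connected.

For coin weighing with real weights, Bshouty and Mazzawi showed that $O(d\log N/\log d)$ suitable queries exist~\cite{BM11}. Their deterministic polynomial-time algorithm for positive weights uses an additional $O(d\log\log d)$ queries~\cite{BM12}. Choi~\cite{Choi13} removed this term using randomization, and his algorithm is the one used in~\cite{CL26}. The idea of simulating large coefficients by a batch of $0/1$ weighings goes back to Lindstr\"om~\cite{Lin65}; see also Martinsson~\cite{Mar22}. Our simulation is an instance of the inversion formula for the finite Radon transform~\cite{Bol87}. Ball growing is due to Awerbuch~\cite{Awe85}.

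The decomposition of submodular functions was studied by Cunningham~\cite{Cun83}. The neighborhoods in Section~\ref{sec:sub} generalize Krogdahl's dependence graph of a matroid~\cite{Kro77}; see also~\cite{BCT85}. Chakrabarty and Liao~\cite{CL24} learn a simple partition matroid with $O(n)$ rank queries. Aprile and Ronco~\cite{AR26} show that finding the components of a matroid takes $\Theta(n\log n)$ \emph{independence} queries, so Result~\ref{rslt:sub} separates the two oracles for this problem on general matroids. Our proof borrows isolation by subsampling~\cite{VV86}, attachment to random centers as in star contraction~\cite{AEGLMN22}, and a sampling argument in the style of Clarkson~\cite{Cla95}.

\section{Deterministic Algorithm for Finding Connected Components}\label{sec:det}

Running times count arithmetic operations and comparisons on oracle answers. For disjoint sets $A,B$, let
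\[
I(A;B):=\CUT(A)+\CUT(B)-\CUT(A\cup B).
\]
In a graph, $\CROSS(A,B):=I(A;B)/2$ is the total weight of the edges between $A$ and $B$. We treat coin weighing first, then graphs, and then hypergraphs.

\subsection{Subroutines}

Let $\bx\in\RR^N_{\ge0}$ be unknown. A $\SUM$ query on $S\subseteq[N]$ returns the \emph{mass} $\bx(S):=\sum_{i\in S}\bx_i$. The first lemma says that, in bulk, a sum with large coefficients costs only two $\SUM$ queries.

\begin{lemma}\label{lem:radon}
Let $q$ be prime, let $J_1,\dots,J_m\subseteq[N]$ be disjoint, and let $c_i\in\{0,1,\dots,q\}$ for $i\in[N]$. The $m$ numbers $\sum_{i\in J_p}c_i\bx_i$ can be computed with at most $2m+2q^2$ $\SUM$ queries.
\end{lemma}
\begin{proof}
It suffices to handle $q^2$ sets, some possibly empty, with $2q^2$ queries. Index the sets by the points of the plane $\mathbb F_q^2$. For $s\in\{0,\dots,q-1\}$ let $J_{p,s}:=\{i\in J_p:c_i>s\}$. The number wanted at a point $z$ is $\sum_s\bx(J_{z,s})$.

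Consider the $q^2$ non-vertical lines, and let $s(\ell)\in\{0,\dots,q-1\}$ be the slope of $\ell$. For each such line $\ell$ and each point $z$, query
\[
L_\ell:=\bigcup_{p\in\ell}J_{p,s(\ell)}\qquad\text{and}\qquad M_z:=\bigcup_{\ell\ni z}\ \bigcup_{p\in\ell\setminus\{z\}}J_{p,s(\ell)} .
\]
Two lines through $z$ share no other point, so these are disjoint unions. Exactly one line of each slope passes through $z$. Hence $\sum_{\ell\ni z}\bx(L_\ell)-\bx(M_z)=\sum_s\bx(J_{z,s})$.
\end{proof}

\begin{lemma}\label{lem:recover}
For every prime $q$, there is a deterministic algorithm which recovers $\bx$ with at most $1+\lceil\log_qN\rceil(10d+2q^3)$ $\SUM$ queries, where $d$ is the unknown number of non-zero entries. Its running time is polynomial in $N$ and $q$.
\end{lemma}
\begin{proof}
Pad $\bx$ with zeros and place its entries at the leaves of a complete $q$-ary tree of depth $\lceil\log_qN\rceil$. The mass of a node is the mass of the leaves below it. One query gives the mass of the root. We show how to pass from the masses on one level to the masses $\by$ on the next with $10d+2q^3$ queries. Note that $\by$ has at most $d$ non-zero entries, and a $\SUM$ query on $\by$ is one on $\bx$.

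Number the children of each node $1,\dots,q$, and let $c_i$ be the number of child $i$. We work in rounds. Each round begins with disjoint \emph{intervals} of consecutive siblings, each of known positive mass. In the first round these are the full sets of children of the nodes of positive mass. Use Lemma~\ref{lem:radon} to compute, for all current intervals $J$, the mean
\[
\mu_J:=\frac{1}{\by(J)}\sum_{i\in J}c_i\by_i .
\]
Split $J$ into the parts with $c_i<\mu_J$, $c_i=\mu_J$ and $c_i>\mu_J$, and query their three masses. The middle part has at most one entry, which is now known. The outer parts of positive mass pass to the next round.

If $J$ has one positive entry, neither outer part passes. If it has more, both do. The intervals thus form a forest of full binary trees whose leaves are disjoint and have positive mass. So there are at most $2d$ intervals in all. Each is shorter than its parent, so there are at most $q$ rounds. A round with $m$ intervals costs at most $5m+2q^2$ queries, and the bound follows.
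\end{proof}

\begin{corollary}\label{cor:coin}
Without knowing $d$, one can recover $\bx$ deterministically in polynomial time with (i) $O(d+N^\eps)$ queries, for any fixed $\eps>0$, or (ii) $O(d\log N/\log d)$ queries, if $d\ge2$.
\end{corollary}
\begin{proof}
For (i), take a prime $q\in[N^{\eps/3},2N^{\eps/3}]$. For (ii), try $g=2,4,8,\dots$ with a prime $q\in[g^{1/3},2g^{1/3}]$, abandoning a run when it exceeds the bound of Lemma~\ref{lem:recover} for sparsity $g$. Some $g<2d$ succeeds. Run $g$ costs $O(g\log N/\log g)$, and these costs sum to $O(d\log N/\log d)$.
\end{proof}

\noindent
Part (ii) is Result~\ref{rslt:coin}. From now on we only need part (i).

\subsection{Shrinking a Weighted Graph via Ball Growing}

Let $G=(V,E)$ be a weighted graph on $n$ vertices, none of them isolated, where $n$ exceeds a large constant. Put
\[
\tau:=n^{1/8},\qquad k:=\lceil n^{1/6}\rceil,\qquad\text{so that}\quad \tau\log n=O(k)\quad\text{and}\quad k^4\tau=O(n).
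\]
For disjoint $S,U\subseteq V$, let $\Gamma(S,U)$ be the set of vertices of $U$ with a neighbor in $S$. This is the support of the vector $(\CROSS(\{u\},S))_{u\in U}$, and a $\SUM$ query on that vector is one $\CROSS$ query. By Corollary~\ref{cor:coin},
\begin{equation}\label{eq:nbr}
\Gamma(S,U)\text{ can be found with }O(|\Gamma(S,U)|+\tau)\text{ queries.}
\end{equation}

Algorithm~\ref{alg:cores} uses this to carve out sets that we call \emph{cores}. It keeps a set $U$ of \emph{alive} vertices and a set $F\subseteq U$ of \emph{fresh} vertices, from which seeds are drawn. Two layers around each core are treated specially. The first is deleted, which separates the core from later ones. The second loses its freshness, which guarantees that later seeds keep all their neighbors.

\begin{algorithm}[ht]
\caption{Carving Out Cores}\label{alg:cores}
\begin{algorithmic}[1]
\Procedure{Cores}{$G$}
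\State $U\gets V$; $F\gets V$
\While{$|F|\ge k$}
\State Let $S_0$ be any $k$ vertices of $F$ \Comment{the seeds}
\State Compute $S_{i+1}:=S_i\cup\Gamma(S_i,U\setminus S_i)$ for $i=0,1,2,\dots$,
\Statex \hspace{4.5em} stopping at the first odd $r\ge1$ with $|S_{r+2}|\le2|S_r|$
\State Output the core $C:=S_r$
\State $U\gets U\setminus S_{r+1}$; $F\gets F\setminus S_{r+2}$
\EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cores}
{\sc Cores} makes $O(n)$ queries, and its output has the following properties.
\begin{enumerate}
\item[(a)] The cores are disjoint, and no edge joins two different cores.
\item[(b)] For each core $C$, the graph $G[C]$ has no isolated vertex, and every vertex is within distance $r=O(\log n)$ of a seed in $G[C]$.
\item[(c)] The cores contain at least $(n-k)/2$ vertices in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Later cores lie in $U\setminus S_{r+1}$, and this set contains neither a vertex of $S_r$ nor a neighbor of $S_r$. This gives (a).

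Every neighbor of a fresh vertex is alive. Indeed, a vertex which stays fresh in an iteration lies in $U\setminus S_{r+2}$, so it has no neighbor in the deleted set $S_{r+1}$. Each seed therefore has a neighbor in $S_1\subseteq C$. Each other vertex of $C$ has a neighbor in the preceding ball. The ball more than doubles at each odd index that fails the test, so $r\le2\log_2n+1$. This gives (b).

An iteration removes at most $|S_{r+2}|\le2|C|$ vertices from $F$, and $|F|<k$ at the end. This gives (c).

By~\eqref{eq:nbr}, an iteration costs $O(|S_{r+2}|+\tau\log n)=O(|C|+k)=O(|C|)$ queries. The cores are disjoint, so the total is $O(n)$.
\end{proof}

\begin{lemma}\label{lem:shrink}
With $O(n)$ further queries, one can partition every core $C$ into at most $|C|/2$ sets, each connected in $G$.
\end{lemma}
\begin{proof}
Call a core \emph{large} if $|C|>k^2$, and \emph{small} otherwise.

\smallskip\noindent\textbf{Large cores.}
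Start a cell $K_s=\{s\}$ at each of the $k$ seeds of $C$. Repeat the following $r$ times: for each seed $s$ in turn, add $\Gamma(K_s,C')$ to $K_s$, where $C'$ is the part of $C$ not yet in any cell. Cells stay connected and disjoint. After $i$ repetitions they cover $S_i$, so in the end they partition $C$ into $k\le|C|/2$ sets. Each vertex is added at most once. By~\eqref{eq:nbr}, the cost is $O(|C|+rk\tau)=O(|C|+k^2)=O(|C|)$.

\smallskip\noindent\textbf{Small cores.}
We build spanning forests of all small cores simultaneously. List the vertices of each as $v_{C,1},\dots,v_{C,|C|}$. Go through the pairs $1\le a<b\le k^2$. Call a small core \emph{active} if $|C|\ge b$ and its current forest does not connect $v_{C,a}$ to $v_{C,b}$. For active $C$, let $\bx_C$ be the weight between these two vertices. By Lemma~\ref{lem:cores}(a), every family $\mathcal A$ of active cores satisfies
\[
\sum_{C\in\mathcal A}\bx_C=\CROSS\bigl(\{v_{C,a}:C\in\mathcal A\},\ \{v_{C,b}:C\in\mathcal A\}\bigr).
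\]
So we can recover $\bx$ by Corollary~\ref{cor:coin}. Add the edge $v_{C,a}v_{C,b}$ to the forest of each $C$ with $\bx_C>0$.

Every non-zero entry gives a new forest edge, and there are fewer than $n$ forest edges overall. The total cost is thus $O(n+k^4\tau)=O(n)$. In the end we know the components of each small $G[C]$. By Lemma~\ref{lem:cores}(b), each has at least two vertices.
\end{proof}

\begin{lemma}\label{lem:graph}
The connected components of any weighted graph on $n$ vertices can be found deterministically, in polynomial time, with $O(n)$ $\CUT$ queries.
\end{lemma}
\begin{proof}
Query all singletons, and output and delete the isolated vertices. Suppose $n'$ vertices remain. If $n'$ is below a constant, query all pairs. Otherwise contract the sets given by Lemmas~\ref{lem:cores} and~\ref{lem:shrink}. This removes at least $(n'-k)/4\ge n'/5$ vertices and preserves the components. The result is a weighted graph, and a query to it is a single query to the original. Recursing gives $T(n)\le T(4n/5)+O(n)$ for the number of queries, so $T(n)=O(n)$.
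\end{proof}

\subsection{Connected Components in Hypergraphs}

We now use the cross graph of Chakrabarty and Liao~\cite{CL26}, and include the short proof of its key property. For $U\subseteq V$, let $H[U]$ be the hypergraph on $U$ with hyperedges $e\cap U$, $e\in\cE$. No hyperedge meets two components of $H[U]$; in the language of~\cite{CL26}, they form an independent family.

Let $U$ be the disjoint union of $U_1$ and $U_2$, and let $\cI$ and $\cJ$ be the sets of components of $H[U_1]$ and $H[U_2]$. The \emph{cross graph} is the bipartite graph on $\cI\cup\cJ$ in which $A\in\cI$ and $B\in\cJ$ are joined with weight $I(A;B)$, if this is non-zero.

\begin{lemma}[following \cite{CL26}]\label{lem:cross}
The components of $H[U]$ are the unions of the components of the cross graph. If $P$ is a union of members of $\cI$ and $Q$ is a union of members of $\cJ$, then $I(P;Q)$ is the total weight between these members in the cross graph.
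\end{lemma}
\begin{proof}
For any disjoint $P,Q$, a hyperedge $e$ of weight $w$ contributes $0$ to $I(P;Q)$ unless it meets both sets. If it meets both, it contributes $2w$ when $e\subseteq P\cup Q$, and $w$ otherwise. So $A$ and $B$ are adjacent exactly when some hyperedge meets both, which gives the first claim.

For the second, let $e$ meet both $P$ and $Q$. It meets exactly one $A\in\cI$ and one $B\in\cJ$, and $e\subseteq P\cup Q$ if and only if $e\subseteq A\cup B$. Hence $e$ contributes equally to $I(P;Q)$ and $I(A;B)$, and nothing to any other pair.
\end{proof}

In particular, the cut of the cross graph given by $P\cup Q$ has weight $I(P;U_2\setminus Q)+I(U_1\setminus P;Q)$. Likewise, a $\SUM$ query on the vector of weighted degrees of either side is one value of $I$. Both cost $O(1)$ queries to $H$, so Algorithm~\ref{alg:main} can be implemented.

\begin{algorithm}[ht]
\caption{Finding Connected Components}\label{alg:main}
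\begin{algorithmic}[1]
\Procedure{Components}{$U$} \Comment{returns the components of $H[U]$}
\If{$|U|=1$} \Return $\{U\}$ \EndIf
\State Split $U$ into halves $U_1,U_2$; $\cI\gets{}${\sc Components}$(U_1)$; $\cJ\gets{}${\sc Components}$(U_2)$
\State Recover the weighted degrees of the cross graph by Corollary~\ref{cor:coin}(i) with $\eps=1/2$ \label{ln:deg}
\State Find the components among its non-isolated vertices by Lemma~\ref{lem:graph} \label{ln:graph}
\State \Return the partition of $U$ given by Lemma~\ref{lem:cross}
\EndProcedure
\end{algorithmic}
\end{algorithm}

Suppose the call on $U$ returns $|\cI|+|\cJ|-\Delta_U$ sets. Its cross graph then has at most $2\Delta_U$ non-isolated vertices, so Lines~\ref{ln:deg} and~\ref{ln:graph} cost $O(\Delta_U+\sqrt{|U|})$ queries. The drops $\Delta_U$ telescope to at most $n-1$ over the recursion. There are $O(n/2^j)$ calls with $2^j\le|U|<2^{j+1}$, so $\sum_U\sqrt{|U|}=O(n)$. This proves Result~\ref{rslt:det}.

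\begin{theorem}\label{thm:det}
{\sc Components}$(V)$ is deterministic, runs in polynomial time, and returns the connected components of a weighted hypergraph after $O(n)$ $\CUT$ queries.
\end{theorem}

\section{Finding Components of Submodular Functions}\label{sec:sub}

In this section $f:2^V\to\RR$ is any submodular function, $|V|=n$, and $f(\emptyset)=0$. We prove Result~\ref{rslt:sub}.

\begin{theorem}\label{thm:sub}
There is a zero-error randomized algorithm which finds the components of $f$ in expected polynomial time, making $O(n)$ value queries in expectation.
\end{theorem}

\noindent
Lemma~\ref{lem:cross} has no analogue here, since the interaction between two sets need not be a sum over pairs. We replace it with a dichotomy. After thinning the instance, we draw a small random sample. Elements which interact with the sample are classified against it. The other elements rarely interact with each other, so random blocks of them behave linearly and coin weighing applies.

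\subsection{Tools: Components and Neighborhoods}

We write $x$ for $\{x\}$, and use $+$ and $-$ for adding and removing an element. For disjoint $A,B,Z$, let
\[
I(A;B\mid Z):=f(A\cup Z)+f(B\cup Z)-f(A\cup B\cup Z)-f(Z)\ \ge 0,
\]
omitting $Z$ when it is empty. The chain rule $I(A;B\cup B'\mid Z)=I(A;B\mid Z)+I(A;B'\mid Z\cup B)$ shows that $I$ is monotone in its first two arguments.

Call $S$ a \emph{separator} if $I(S;V\setminus S)=0$. By monotonicity, $f(T)=f(T\cap S)+f(T\setminus S)$ then holds for all $T$. The components are the maximal sets split by no separator. Applying the last identity repeatedly gives $f(T)=\sum_Cf(T\cap C)$, so the separators are exactly the unions of components. If a partition $K_1,\dots,K_t$ of $V$ satisfies $f(V)=\sum_if(K_i)$, then each $K_i$ is a separator by subadditivity, and
\begin{equation}\label{eq:split}
I(A;B\mid Z)=\sum_iI(A\cap K_i;B\cap K_i\mid Z\cap K_i).
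\end{equation}
We use the following standard consequences freely.
\begin{itemize}
\item If $A$ lies in one component and $I(A;x\mid Z)>0$, then $x$ lies in that component.
\item For disjoint $U,Z$, the \emph{minor} $T\mapsto f(T\cup Z)-f(Z)$ on $U$ is submodular, and each of its components lies within a component of $f$. We say that it \emph{contracts} $Z$. When $Z=\emptyset$ we write it as $f|U$.
\item The \emph{dual} $f^*(T):=f(V\setminus T)-f(V)$ is submodular and has the same separators as $f$.
\item Identifying elements of one component into a single element preserves the components. Deleting a component preserves the others.
\end{itemize}
After one initial query, a query to any of these derived functions costs one query to $f$. To \emph{link} $x$ to $b$ means to establish, with certainty, that they lie in the same component.

Call $B$ \emph{independent} if $f(B)=\sum_{b\in B}f(b)$. Then $f$ is additive on the subsets of $B$. Given such a $B$, for $Y\subseteq V\setminus B$, $A\subseteq B$ and $x\notin B$, define
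\[
\rho(Y,A):=I(Y;A\mid B\setminus A),\qquad \Gamma(x):=\{b\in B:\rho(x,b)>0\},\qquad \Gamma(Y):=\bigcup_{y\in Y}\Gamma(y).
\]
The \emph{neighbors} $\Gamma(x)$ of $x$ lie in its component.

\begin{lemma}\label{lem:or}
We have $\rho(x,A)>0$ if and only if $A\cap\Gamma(x)\ne\emptyset$. Hence binary search lists $\Gamma(x)$ at a cost of $O(\log n)$ queries per neighbor. Moreover, the components of $f$ can be found deterministically with $O(n\log n)$ queries.
\end{lemma}
\begin{proof}
As a function of $A$, $\rho(x,A)=I(x;B)-I(x;B\setminus A)$ is monotone and vanishes at $\emptyset$. It equals $f((B\setminus A)+x)$ plus a modular function, so it is submodular and hence subadditive. This gives the first claim.

For the last, insert the elements one at a time. Identify each component of the current restriction into one element; these elements form an independent set $B$. For a new $x$ and $b\notin\Gamma(x)$, the chain rule gives $I(b;B-b+x)=I(b;B-b)+\rho(x,b)=0$. So the new components are $\Gamma(x)+x$ and the singletons $b\notin\Gamma(x)$. Each neighbor found causes a merge, so fewer than $n$ are found in total.
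\end{proof}

For $S\subseteq V\setminus(B+x)$, say that $S$ \emph{catches} $x$ if $\Gamma(x)\cap\Gamma(S)\neq\emptyset$ or $I(x;S\mid B)>0$. If $S$ catches $x$, so does every superset of $S$.

\begin{lemma}\label{lem:add}
Let $Y\subseteq V\setminus B$, and suppose no $y\in Y$ is caught by $Y-y$. Then $\rho(Y',A)=\sum_{y\in Y'}\rho(y,A)$ for all $Y'\subseteq Y$ and $A\subseteq B$.
\end{lemma}
\begin{proof}
Since $I(y;Y-y\mid B)=0$ for each $y$, adding the elements of $Y$ one by one gives $f(B\cup Y)-f(B)=\sum_y\bigl(f(B+y)-f(B)\bigr)$. By Lemma~\ref{lem:or}, $\rho(y,B\setminus\Gamma(y))=0$, which says that $f(B+y)-f(B)=f(\Gamma(y)+y)-f(\Gamma(y))$. The sets $\Gamma(y)$ are disjoint and $B$ is independent, so
\[
f(B\cup Y)=f(B\setminus\Gamma(Y))+\sum_{y\in Y}f(\Gamma(y)+y).
\]
Now~\eqref{eq:split}, applied to $f|(B\cup Y)$, gives $\rho(Y',A)=\sum_{y\in Y'}I(y;A\cap\Gamma(y)\mid\Gamma(y)\setminus A)$. Taking $Y'=\{y\}$ shows that the term of $y$ is $\rho(y,A)$.
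\end{proof}

\subsection{Learning from a One-Sided Linear Oracle}

A \emph{$P$-linear oracle} for a hidden bipartite graph with sides $P,Q$ returns $\sigma(P',Q')=\sum_{p\in P'}\sigma_p(Q')$ for $P'\subseteq P$ and $Q'\subseteq Q$. Here $\sigma_p(Q')\ge0$ is positive exactly when $p$ has a neighbor in $Q'$, and is otherwise arbitrary.

\begin{lemma}[{\sc Sample}]\label{lem:sample}
Fix $\eps>0$. Let $|P|,|Q|\le N$, and let $d$ vertices of $P$ be non-isolated. With $O(d+N^\eps)$ calls to a $P$-linear oracle in the worst case, one can find these $d$ vertices and, for each of them with probability at least $1/6$, a neighbor. No false neighbor is reported.
\end{lemma}
\begin{proof}
Given $P'\subseteq P$ and a list of $t$ subsets of $Q$, we can find for each $p\in P'$ the first set on the list containing a neighbor of $p$, if any. To do so, go through the sets $Q'$ in order, and recover the vector $(\sigma_p(Q'))_p$ over the vertices not yet assigned. By Corollary~\ref{cor:coin}, this \emph{scan} costs $O(d'+tN^{\eps/3})$, where $d'$ vertices get assigned.

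Let $L=\lceil\log_2N\rceil$. Draw $Q=Q_0\supseteq\dots\supseteq Q_L$, keeping each vertex with probability $1/2$ at each step. Scan $Q_L,\dots,Q_0$, and let $P_j$ be the set assigned to $Q_j$. Next, label $Q$ by strings of $\lceil3/\eps\rceil$ digits in base $\lceil N^{\eps/3}\rceil$. For each $j$ and each digit position, split $Q_j$ according to that digit and scan $P_j$ against the parts. The resulting digits spell a candidate neighbor for each $p\in P_j$, which we test with one call. The total cost is $O(d+N^{2\eps/3}\log N)$.

The candidate of $p\in P_j$ is correct if $p$ has exactly one neighbor in $Q_j$. This holds whenever some $Q_i$ contains exactly one neighbor of $p$. If $p$ has degree $\delta$ and $i=\lceil\log_2\delta\rceil$, that event has probability $\delta2^{-i}(1-2^{-i})^{\delta-1}\ge1/(2e)>1/6$.
\end{proof}

\begin{lemma}[{\sc Classify}]\label{lem:classify}
Let $m=2^{2^j}$ for an integer $j\ge0$. Suppose $|P|\le m$, $|Q|\le m^2$, and every vertex of $Q$ has exactly one neighbor. Then all edges can be found with $O(m^2)$ expected calls to a $P$-linear oracle.
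\end{lemma}
\begin{proof}
If $m=2$, test all pairs. Otherwise run {\sc Sample} repeatedly with $N=m^2$ and $\eps=1/4$, each time deleting the vertices of $Q$ whose edge was found. Stop after the first run with $d\le\sqrt m$. The remaining vertices of $Q$ then have their neighbors in a known set of at most $\sqrt m$ vertices. Split them into at most $m$ groups of size at most $m$, and recurse on each group with parameter $\sqrt m$.

Consider a call with parameter $\mu$. A run with $d>\sqrt\mu$ costs $O(d)$. It deletes at least $d/6$ vertices in expectation, since the vertices of $P$ have disjoint neighborhoods. At most $m^2$ vertices are ever deleted, so all such runs together cost $O(m^2)$ in expectation. The rest of the call, apart from recursion, costs $O(\sqrt\mu)$. By induction there are at most $m^2/\mu^2$ calls with parameter $\mu$, and $\sum_\mu m^2\mu^{-3/2}=O(m^2)$.
\end{proof}

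We will sometimes run these procedures on an oracle that may not be linear. We then halt them, reporting failure, at any undefined step or when they exceed four times their (expected) query or time bound. We check all their answers directly.

\subsection{Linking to an Independent Set}

We first link many elements to a small set, which need not be independent.

\begin{lemma}\label{lem:hub}
Let $W,X$ be disjoint, $|W|=h\ge1$, and $I(x;W)>0$ for all $x\in X$. Every $x\in X$ can be linked to an element of $W$ using $O(|X|+h^7)$ expected queries in total.
\end{lemma}
\begin{proof}
Let $m\le2h^2$ be the least number of the form $2^{2^j}$ with $m\ge h$. Split $X$ into $\lceil|X|/m^2\rceil$ chunks of size at most $m^2$. We maintain a partition $P$ of $W$ into \emph{classes}, each inside a component of $f$, starting from singletons. For each chunk $Y$ in turn, repeat the following trial until it succeeds.
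\begin{enumerate}
\item Run {\sc Classify} on sides $P,Y$ with $\sigma(P',Y'):=I(\bigcup_{K\in P'}K;\,Y')$. The trial succeeds if every $y\in Y$ receives a class $K$ with $I(K;y)>0$. In that case link $y$ to an element of $K$.
\item On failure, with probability $1/m$, compute the components of $f|(W\cup Y)$ by Lemma~\ref{lem:or}, and unite classes that meet a common component.
\end{enumerate}
All links are correct, and a trial costs $O(m^2)$ queries in expectation, whatever happened before it.

Call a trial \emph{clean} if no component of $f|(W\cup Y)$ meets two classes. Since $I(y;W)>0$, the component of each $y\in Y$ meets $W$. In a clean trial, let $Y_K$ be the set of $y$ whose component meets $K$. The sets $K\cup Y_K$ partition $W\cup Y$ into separators, so~\eqref{eq:split} gives
\[
\sigma(P',Y')=\sum_{K\in P'}I(K;Y'\cap Y_K).
\]
Also $I(K;y)=I(W;y)>0$ for $y\in Y_K$. Thus $\sigma$ is a $P$-linear oracle for the graph joining each $K$ to $Y_K$. By Markov's inequality, a clean trial succeeds with probability at least $1/2$.

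Each chunk has one successful trial, and at most two clean trials in expectation. A failed trial that is not clean unites two classes with probability $1/m$. There are fewer than $h$ unions, so we expect at most $hm$ such trials. The total cost is $O(|X|+hm^3)=O(|X|+h^7)$.
\end{proof}

For the next two lemmas, $B$ is independent and $X\subseteq V\setminus B$ satisfies $I(x;B)>0$, that is, $\Gamma(x)\neq\emptyset$, for all $x\in X$. Let $n$ be an upper bound on $|V|$ exceeding a large constant, and put $\theta:=\lceil n^{1/70}\rceil$.

\begin{lemma}\label{lem:low}
There is a procedure which makes $O(|X|+\sqrt n)$ expected queries and links some elements of $X$ to elements of $B$. If $|\Gamma(x)|\le\theta^2$ for all $x\in X$, it links at least $|X|/7$ elements in expectation.
\end{lemma}
\begin{proof}
If $|X|\le\theta^3$, use binary search for every element. Otherwise order $X$ at random and cut it into \emph{blocks} of size $\theta$, linking the fewer than $\theta$ leftover elements by binary search. Choose $i$ uniformly from $\{0,\dots,\theta^2-1\}$, and let $Z$ be the union of the first $i$ blocks.
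\begin{enumerate}
\item List $\Gamma(z)$ for each $z\in Z$, and link $z$ to a neighbor. Quit if some $z$ turns out to have more than $\theta^2$ neighbors. Let $W:=Z\cup\Gamma(Z)$, so $|W|\le2\theta^5$.
\item For each $x$ in a later block, evaluate
\[
I(x;W\mid B\setminus\Gamma(Z))=\rho(x,\Gamma(Z))+I(x;Z\mid B).
\]
This is positive exactly when $Z$ catches $x$. Link all caught elements to $W$, and thereby to $B$, by Lemma~\ref{lem:hub} in the minor contracting $B\setminus\Gamma(Z)$.
\item For each later block $Y$, let $Y^\circ$ be its set of uncaught elements. Run {\sc Sample} on sides $P=Y^\circ$ and $Q=B$, with $\sigma=\rho$, $N=n$ and $\eps=1/70$. Link $y$ to its reported neighbor $b$ if $\rho(y,b)>0$.
\end{enumerate}
Step 1 costs $O(\theta^5\log n)$, Step 2 costs $O(|X|+\theta^{35})$ in expectation, and Step 3 costs $O(\theta)$ per block. This gives the query bound.

Now assume the bound on $|\Gamma(x)|$, so the procedure does not quit. Call an element $x$ of a later block $Y$ \emph{spoiled} if $(Z\cup Y)-x$ catches it but $Z$ does not. If $Y$ has no spoiled element, Lemmas~\ref{lem:or} and~\ref{lem:add} show that $\rho$ is a $Y^\circ$-linear oracle. Each element of $Y^\circ$ is then linked with probability at least $1/6$.

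Let $\pi(s)$ be the probability that a uniform $x\in X$ is caught by a uniform $s$-subset of $X-x$. This is non-decreasing in $s$. Given $i$, the element at any fixed position of a later block is spoiled with probability
\[
\pi(i\theta+\theta-1)-\pi(i\theta)\ \le\ \pi((i+1)\theta)-\pi(i\theta).
\]
The right side telescopes, so its average over $i$ is at most $1/\theta^2$. We therefore expect at most $|X|/\theta^2$ spoiled elements, and at most $|X|/\theta$ elements in blocks containing one. The expected number of linked elements is at least $(1-1/\theta)|X|/6\ge|X|/7$.
\end{proof}

\begin{lemma}\label{lem:link}
Every element of $X$ can be linked to an element of $B$ using $O(n)$ expected queries in total.
\end{lemma}
\begin{proof}
We describe one pass. Draw $B=B_0\supseteq B_1\supseteq\dots\supseteq B_{70}$, keeping each element with probability $1/\theta$ at each step. Put $x$ in $X_j$ if $j$ is the largest index with $\rho(x,B_j)>0$. This costs $O(|X|)$ queries. In the minor contracting $B\setminus B_j$, the set $B_j$ is independent and $\rho(Y,A)$ is unchanged for $A\subseteq B_j$. So each $x\in X_j$ has the non-empty neighborhood $\Gamma(x)\cap B_j$ there. Apply Lemma~\ref{lem:low} to $X_j$ in this minor, for each $j$.

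For $j<70$, the probability that a given $x$ has more than $\theta^2$ neighbors in $B_j$ and none in $B_{j+1}$ is at most $(1-1/\theta)^{\theta^2}\le e^{-\theta}$. Also $|B_{70}|$ has expectation at most $1$. So the degree condition of Lemma~\ref{lem:low} holds for all $j$, except with probability at most $70ne^{-\theta}+\theta^{-2}=o(1)$.

A pass thus costs $O(|X|+\sqrt n)$ and links at least $|X|/8$ elements, both in expectation. Repeat on the unlinked elements until none remain. After $t$ passes their expected number is at most $(7/8)^tn$, so we expect $O(\log n)$ passes. The total cost is $O(n+\sqrt n\log n)=O(n)$.
\end{proof}

\subsection{Components of the Whole Function}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For $n$ below a constant, use Lemma~\ref{lem:or}. Otherwise start from $B=\emptyset$, go through $V$, and add $v$ to $B$ whenever $I(v;B)=0$. The final $B$ is independent. By monotonicity, every $x\in R:=V\setminus B$ has $I(x;B)>0$.

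\smallskip\noindent\textbf{Case $|B|\le2n/3$.}
Link $R$ to $B$ by Lemma~\ref{lem:link}, identify the linked elements, and recurse on the resulting $|B|$ elements.

\smallskip\noindent\textbf{Case $|R|<n/3$.}
We exchange the roles of $B$ and $R$ by passing to the dual. Recursively find the components of $f^*|R$, and identify each into one element. The resulting set $R'$ is independent for $f^*$. Write $I^*$ for the analogue of $I$ for $f^*$. For $b\in B$, the independence of $B$ gives
\[
I^*(b;R)=f(V-b)-f(V)+f(B)-f(B-b)=I(b;V-b).
\]
If this is zero, then $\{b\}$ is a component, and we output and delete it. Link all other elements of $B$ to $R'$ by applying Lemma~\ref{lem:link} to $f^*$. Identify the linked elements and recurse on the resulting $|R'|<n/3$ elements.

\smallskip
Only elements of a common component are ever identified, so the output is always correct. Let $T(n)$ be the worst expected number of queries on at most $n$ elements. Then
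\[
T(n)\le O(n)+\max\{T(2n/3),\ 2T(n/3)\},
\]
and so $T(n)=O(n)$. The subroutines run in expected polynomial time, and the same recurrence bounds the total time.
\end{proof}

\appendix
\section{The Matching Lower Bound}\label{app:lb}

We recall the standard counting argument. Let $n$ be even, and consider the $(n/2)!$ unweighted perfect matchings between two fixed halves of $V$. They have distinct sets of components, and every $\CUT$ query has an answer in $\{0,\dots,n/2\}$. Suppose an algorithm makes at most $t$ queries in expectation and is correct with probability $2/3$ on each input. Halted after $6t$ queries, it is still correct with probability $1/2$. For some choice of its random bits it is therefore correct on half of the matchings. Hence $(n/2+1)^{6t}\ge(n/2)!/2$, and $t=\Omega(n)$. For odd $n$, add an isolated vertex.

\begin{thebibliography}{99}\small
\bibitem{AEGLMN22} S.~Apers, Y.~Efron, P.~Gawrychowski, T.~Lee, S.~Mukhopadhyay, and D.~Nanongkai. Cut query algorithms with star contraction. FOCS, 2022.
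\bibitem{AR26} M.~Aprile and R.~Ronco. Matroid connectedness and component decomposition: Breaking the quadratic barrier. arXiv:2611.23624, 2026.
\bibitem{Awe85} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32(4), 1985.
\bibitem{BCT85} R.~Bixby, W.~Cunningham, and D.~Topkis. The partial order of a polymatroid extreme point. \emph{Math. Oper. Res.}, 10(3), 1985.
\bibitem{Bol87} E.~Bolker. The finite Radon transform. \emph{Contemp. Math.}, 63, 1987.
\bibitem{BM11} N.~Bshouty and H.~Mazzawi. On parity check $(0,1)$-matrix over $\mathbb Z_p$. SODA, 2011.
\bibitem{BM12} N.~Bshouty and H.~Mazzawi. Toward a deterministic polynomial time algorithm with optimal additive query complexity. \emph{Theoret. Comput. Sci.}, 417, 2012.
\bibitem{CL24} D.~Chakrabarty and H.~Liao. Learning partitions using rank queries. FSTTCS, 2024.
\bibitem{CL26} D.~Chakrabarty and H.~Liao. Query complexity of hypergraph connectivity and learnability using CUT oracles. ESA, 2026. arXiv:2607.01216.
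\bibitem{Choi13} S.-S.~Choi. Polynomial time optimal query algorithms for finding graphs with arbitrary real weights. COLT, 2013.
\bibitem{Cla95} K.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem{Cun83} W.~Cunningham. Decomposition of submodular functions. \emph{Combinatorica}, 3(1), 1983.
\bibitem{HMT88} A.~Hajnal, W.~Maass, and G.~Tur\'an. On the communication complexity of graph properties. STOC, 1988.
\bibitem{Harvey08} N.~Harvey. \emph{Matchings, matroids and submodular functions}. PhD thesis, MIT, 2008.
\bibitem{KM26} Y.~Kenneth-Mordoch. Deterministic global minimum cut using $\widetilde O(n^{3/2})$ cut queries. arXiv:2610.23461, 2026.
\bibitem{Kro77} S.~Krogdahl. The dependence graph for bases in matroids. \emph{Discrete Math.}, 19, 1977.
\bibitem{Lee26} T.~Lee. Finding and certifying weighted minimum cuts with cut queries. arXiv:2611.03107, 2026.
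\bibitem{LC24} H.~Liao and D.~Chakrabarty. Learning spanning forests optimally in weighted undirected graphs with CUT queries. ALT, 2024. arXiv:2306.10182.
\bibitem{Lin65} B.~Lindstr\"om. On a combinatorial problem in number theory. \emph{Canad. Math. Bull.}, 8, 1965.
\bibitem{Mar22} A.~Martinsson. Optimal schemes for combinatorial query problems with integer feedback. arXiv:2203.09496, 2022.
\bibitem{RSW18} A.~Rubinstein, T.~Schramm, and S.~M.~Weinberg. Computing exact minimum cuts without knowing the graph. ITCS, 2018.
\bibitem{VV86} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 47, 1986.
\bibitem{Zhang26} Z.~Zhang. Settling nondeterministic communication complexity of graph connectivity. arXiv:2610.32346, 2026.
\end{thebibliography}

\end{document}
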